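\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\J}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{flushleft}
{\bf\Large Sharp small data scattering in weighted spaces for nonlinear Schr\"odinger equations without gauge invariance, and a second Strauss exponent}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
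\end{center}

\begin{abstract}
We study the nonlinear Schr\"odinger equation on $\R^d$, $d\ge1$, with a homogeneous nonlinearity of degree $\alpha\in(1+\frac2d,1+\frac4d)$. Our only structural assumption is that the nonlinearity has mean zero on the unit circle. We prove global existence, decay and scattering in both time directions for data which are small in the scale-critical weighted space. The result covers every short-range power if $d\le2$, and every power above a new exponent $\alpha_2$, smaller than the Strauss exponent, if $3\le d\le5$. Below $\alpha_2$ we show that the conclusion fails, because a non-oscillating term is generated at second order. We also determine the optimal weight in which solutions scatter for $d\le4$, and the optimal range of powers for scattering in $H^{0,1}$ in all dimensions.
\end{abstract}

\begin{flushleft}
{\em Keywords and phrases:} nonlinear Schr\"odinger equation; scattering; normal form; Strauss exponent.\\
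{\em Mathematics Subject Classification:} 35Q55, 35B40, 35P25.
\end{flushleft}

\section{Introduction}

This paper concerns small solutions of
\begin{equation}\label{NLS}
i\partial_tu+\tfrac12\Delta u=F(u),\qquad u(0)=u_0,
\end{equation}
where $(t,x)\in\R\times\R^d$, $d\ge1$, and $F$ is positively homogeneous of degree $\alpha$. We always assume $1+\frac2d<\alpha<1+\frac4d$. Following Masaki and Miyazaki \cite{MM}, we expand
\[
F(u)=\sum_{n\in\mathbb Z}\lambda_nF_n(u),\qquad F_n(u)=|u|^{\alpha-n}u^n,\qquad
\lambda_n=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}F(e^{i\theta})\,d\theta .
\]

Above the Strauss exponent $\alpha_S=1+\frac{2-d+\sqrt{d^2+12d+4}}{2d}$, small solutions scatter whatever the structure of $F$ is (Kato \cite{K94}). Below it the structure matters. Small data scattering in weighted spaces persists for the gauge-invariant term $F_1$ \cite{CW,GOV,NO,CCDW}, while Miyazaki and Sobajima \cite{MS} proved non-scattering results when $F_0$ is dominant.

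The starting point of our work is the theorem of Kawamoto, Masaki and Miyazaki \cite{KMM,KMMc}. Let $U(t)=e^{it\Delta/2}$, $H^{a,b}=\{f\in H^a;\J{x}^bf\in L^2\}$ and $X^s(t)=U(t)H^{0,s}$. They assume
\begin{equation}\label{KMMass}
\alpha\in\begin{cases}(\frac72,5)&d=1,\\(2,3)&d=2,\\ \{2\}&d=3,\end{cases}
\qquad \sum_n\J{n}^{7/2}|\lambda_n|<\infty,\qquad \lambda_n=0\ \text{ for all }n\le0 .
\end{equation}
They prove that small data in $X^1(t_0)$, $t_0\neq0$, give solutions which scatter in $H^{0,1}$ in the time direction given by the sign of $t_0$. Our aim is to find out which of these restrictions are real, and to remove the others.

\subsection{Main results}

We use the exponents
\[
p=\alpha-1,\quad \alpha_0=\frac{dp}2\in(1,2),\quad s_c=\frac2p-\frac d2,\quad r=\frac{\alpha_0}{\alpha_0-1},\quad
s^*=\min\Big(\alpha_0,\ \frac d2+2\alpha_0-2\Big).
\]
The norm $\||x|^{s_c}u_0\|_{L^2}$ is invariant under the scaling of \eqref{NLS}, and
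\[
ps_c=2-\alpha_0,\qquad \frac dr=\frac d2-s_c,\qquad \frac{pd}r=2\alpha_0-2 .
\]
One has $s^*=\alpha_0$ unless $d=1$ and $\alpha<4$, in which case $s^*=\alpha-\frac52$. The condition $\alpha>\alpha_S$ means $s_c<\alpha_0-1$. We define a second exponent $\alpha_2<\alpha_S$ by
\[
\alpha_2=1+\frac{2-d+\sqrt{d^2+28d+4}}{4d},\qquad\text{so that}\qquad \alpha>\alpha_2\iff s_c<2\alpha_0-1 .
\]
It exceeds $1+\frac2d$ exactly when $d\ge3$. Its values for $d=3,4,5$ are $1.737\ldots$, $1.593\ldots$ and $\frac32$.

\begin{Ass}
Let $1\le\sigma\le\min(\alpha,2)$. We consider the conditions
\begin{itemize}
\item[(H1)] $\sum_n\J{n}^\sigma|\lambda_n|<\infty$;
\item[(H2)] $\lambda_0=0$.
\end{itemize}
\end{Ass}

For example, $|u|^{\alpha-1}\bar u$ satisfies (H1) and (H2), and so does $|\mathrm{Re}\,u|^{\alpha-1}\mathrm{Re}\,u$ if $\sigma<\alpha$. Neither satisfies \eqref{KMMass}.

\begin{Def}\label{D:sol}
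A solution on an interval $I$ is a function $u\in C(I;L^2)\cap L^{2(\alpha+1)/\alpha_0}_{\rm loc}(I;L^{\alpha+1})$ which satisfies the Duhamel formula for \eqref{NLS}.
\end{Def}

Under (H1), each $u_0\in L^2$ has a unique maximal solution \cite{Ts,Ca}.

\begin{Thm}[Small data scattering]\label{T1}
Let $d\ge1$. Suppose (H1), (H2) and
\begin{equation}\label{range}
s_c<\min(\sigma,\,2\alpha_0-1).
\end{equation}
Fix $0\le s<\min(\sigma,s^*)$. There are $\ep_0,C>0$ with the following property. If $t_0\in\R$ and $u_0\in X^{s_c}(t_0)\cap X^s(t_0)$ satisfy
\begin{equation}\label{small}
\ep:=\big\||x|^{s_c}U(-t_0)u_0\big\|_{L^2}+|t_0|^{s_c/2}\|u_0\|_{L^2}\le\ep_0,
\end{equation}
then the solution exists on $\R$ and
\begin{equation}\label{decay}
\|u(t)\|_{L^r}\le C\ep|t+t_0|^{-s_c}.
\end{equation}
Moreover, $U(-t-t_0)u(t)$ belongs to $C(\R;H^{0,s})$ and has limits $u_\pm$ in $H^{0,s}$ as $t\to\pm\infty$.
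\end{Thm}

The rate in \eqref{decay} is that of free solutions. Condition \eqref{range} always holds if $d\le2$. If $3\le d\le5$ and $\sigma=\min(\alpha,2)$, it is equivalent to $\alpha>\alpha_2$. The choice $s=1$ gives the following.

\begin{Cor}[Scattering in $H^{0,1}$ and $H^{1,1}$]\label{C1}
Suppose (H2), (H1) for some $\sigma>1$, and
\begin{equation}\label{range1}
\alpha\in\begin{cases}(\frac72,5)&d=1,\\(2,3)&d=2,\\ [1+\frac4{d+2},1+\frac4d)&d\ge3.\end{cases}
\end{equation}
For any $t_0\in\R$ and any $u_0\in X^1(t_0)$ satisfying \eqref{small}, the solution is global, and $U(-t-t_0)u(t)$ is continuous in $H^{0,1}$ and converges there as $t\to\pm\infty$. If $u_0$ is small in $H^{1,1}$, then $U(-t)u(t)$ converges in $H^{1,1}$.
\end{Cor}

The quantity assumed to be small in \cite{KMM} is $|t_0|^{s_c/2}(\|u_0\|_{L^2}+|t_0|^{-1/2}\|xU(-t_0)u_0\|_{L^2})$, which controls $\ep$ by interpolation. Hence Corollary \ref{C1} contains their theorem. In addition it allows all negative modes, all dimensions, the case $t_0=0$ and both time directions, and it lowers the summability exponent from $\frac72$ to any $\sigma>1$.

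The next theorem shows that (H2) and the bound $s<s^*$ are needed.

\begin{Thm}[Optimality of the weight]\label{T2}
Suppose (H1) with $\sigma=1$. Let $u$ be a solution such that $U(-t-t_0)u(t)\to u_+\ne0$ in $H^{0,s}$ as $t\to\infty$.
\begin{itemize}
\item[(i)] If $\lambda_0\ne0$, then $s<1$.
\item[(ii)] If $\lambda_n\ne0$ for some $n\ne1$, then $s<\alpha_0$.
\item[(iii)] If $\lambda_n\ne0$ for some $n\ne1$, $d=1$, $s>\frac12$ and $\widehat{u_+}(0)\ne0$, then $s<s^*$.
\end{itemize}
\end{Thm}

\begin{Rem}
Small Gaussian data give $u_+\ne0$, and $\widehat{u_+}(0)\neq0$ if $d=1$; see \eqref{close} below. For $d\le4$ we have $s^*<\min(\alpha,2)$. So in these dimensions, for $\sigma=\min(\alpha,2)$, the range of $s$ in Theorem \ref{T1} is optimal for every non-gauge-invariant $F$.

In the short-range, mass-subcritical regime, \eqref{range1} is optimal too. For $d=1$ this follows from (iii). For $d\ge3$ and $\alpha<1+\frac4{d+2}$, the equation with $F=-F_1$ has standing waves which are arbitrarily small in $H^{1,1}$. Finally, (i) shows that $\lambda_0=0$ is necessary in Corollary \ref{C1}, which answers a question raised in \cite{KMM}.
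\end{Rem}

It is natural to conjecture that (H2) suffices in the whole short-range regime, as it does for $d\le2$. With the decay \eqref{decay} included in the conclusion, this is false in every dimension $d\ge3$. Put
\begin{equation}\label{kappa}
\kappa(F)=\sum_{j\ne0,1}\frac{\alpha+1-j}{2j(j-1)}\big(\lambda_{1-j}\lambda_j+\lambda_{j-1}\overline{\lambda_j}\big).
\end{equation}

\begin{Thm}[Failure below $\alpha_2$]\label{T3}
Let $d\ge3$, $1+\frac2d<\alpha<\alpha_2$ and $\alpha\le1+\frac2{d-1}$; the last condition is automatic if $d\le5$. Suppose (H1) with $\sigma=\alpha$, (H2), and $\kappa(F)\ne0$. There is $\eta_0>0$ such that, for every $u_0\in H^{2,2}\setminus\{0\}$, the solution either blows up in finite positive time or satisfies
\[
\limsup_{t\to\infty}t^{s_c}\|u(t)\|_{L^r}\ge\eta_0 .
\]
\end{Thm}

For instance $\kappa(F_1+F_2)=\frac{\alpha-1}4$, so the failure occurs even when $\lambda_n=0$ for all $n\le0$. Thus $\alpha_2$ is the threshold for Theorem \ref{T1} when $d=3,4,5$.

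\begin{Rem}
Three questions remain open. We do not treat $\alpha=\alpha_2$. For $d\ge6$ the limited smoothness of $F$ at the origin leaves a gap between Theorems \ref{T1} and \ref{T3}. Finally, Theorem \ref{T3} does not decide whether blow-up occurs, or whether scattering in $L^2$ survives.
\end{Rem}

\begin{Rem}
For $d=1$, Hayashi and Naumkin \cite{HN} proved small data scattering for finite sums of modes $n\ne0$ of degree larger than three. For $d=3$, the polynomial nonlinearity $\lambda_2u^2+\lambda_{-2}\bar u^2$ is treated in weighted spaces in \cite{GMS} and in $\dot H^{-1/2}$ in \cite{BBC}. For $F=\lambda_1F_1$ the critical weighted theory goes back to Nakanishi and Ozawa \cite{NO}; see also \cite{KMMV}. We use their Lorentz space framework.
\end{Rem}

\subsection{Difficulty with negative modes, and a local corrector}

The pseudo-conformal transform turns weights into derivatives, and turns $F_n(u)$ into $t^{\alpha_0-2}e^{-im\phi}F_n(v)$, where $m=n-1$ and $\phi=|x|^2/2t$. In \cite{KMM} this term is integrated by parts in time with the resolvent of a harmonic oscillator. For $n<0$ the oscillator is inverted and the gain is lost. The procedure also needs two derivatives of $F_n$, hence $\alpha\ge2$.

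We use instead the following identity, where $L=i\partial_t+\frac12\Delta$:
\begin{equation}\label{conj}
L(e^{-im\phi}h)=e^{-im\phi}(B-D)h,\qquad B=L-im\frac xt\cdot\nabla,\quad D=\frac{m(m+1)|x|^2}{2t^2}+\frac{imd}{2t}.
\end{equation}
If $n\neq0,1$, then $|D|$ is comparable to the square of the local frequency of $e^{-im\phi}$, whatever the sign of $n$. Division by $D$ is a normal form in the sense of Shatah \cite{Sh}; related devices appear in the final state problem \cite{HNST,MM}. Our point is to divide only after smoothing $F_n(v)$ at the local frequency. The part removed by the smoothing is small because $v$ is regular.

The resulting corrector $z$ has size $t^{\alpha_0}$ and frequency $1/t$, which explains the condition $s<\alpha_0$. Substituting $z$ back into $F$ produces a non-oscillating term of degree $2\alpha-1$ with a coefficient proportional to $\kappa(F)$. Heuristically, this term leaves in $u$ a tail of $L^2$-size $R^{1-2\alpha_0}$ at $|x|\sim R$. The tail is supercritical when $s_c>2\alpha_0-1$, and this is the origin of $\alpha_2$.

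\bigskip

Section \ref{S2} collects function spaces and nonlinear estimates. Section \ref{S3} constructs the corrector and proves Theorem \ref{T1} and Corollary \ref{C1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}

\subsection{Notations}

We write $\|\cdot\|_b$ for the norm of $L^b(\R^d)$ and $(\cdot,\cdot)$ for the $L^2$ pairing. The letters $M,N$ denote elements of $2^{\mathbb Z}$. The Littlewood--Paley projections are $P_N$, $P_{\le N}$ and $P_{>N}$, and the symbol of $P_{\le N}$ is supported in $|\xi|\le2N$. Unless indicated, implicit constants are independent of $n$, $M$, $N$ and the time interval.

Fix an even, nonnegative $\varphi\in C_c^\infty(\{|x|<1\})$ with integral one. Let $S_M$ be convolution in $x$ with $M^d\varphi(Mx)$, and write $v_M=S_Mv$.

The real differential of $F_n$ satisfies
\begin{equation}\label{Fn}
|dF_n(\zeta)|\lesssim\J n|\zeta|^p,\qquad
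|dF_n(\zeta)-dF_n(\zeta')|\lesssim\J n^\sigma(|\zeta|+|\zeta'|)^{\alpha-\sigma}|\zeta-\zeta'|^{\sigma-1}.
\end{equation}
The second bound follows from the first if $4\J n|\zeta-\zeta'|\ge|\zeta|+|\zeta'|$, and from $|d^2F_n(\zeta)|\lesssim\J n^2|\zeta|^{p-1}$ otherwise.

\subsection{The pseudo-conformal transform}

From now on we translate time so that the data are given at $t=t_0$. For $t>0$ put
\[
v(t,x)=t^{-d/2}e^{i\phi}\,\overline{u(1/t,x/t)},\qquad \phi=\frac{|x|^2}{2t},\qquad a=a(t)=t^{\alpha_0-2}.
\]
As is well known \cite{Ca,KMM}, the equation for $u$ at positive times becomes
\begin{equation}\label{veq}
Lv=G(v):=ae^{i\phi}\,\overline{F(e^{i\phi}\bar v)}=a\sum_n\overline{\lambda_n}e^{-i(n-1)\phi}F_n(v).
\end{equation}
The transform preserves the admissible Lebesgue--Strichartz norms, and
\begin{equation}\label{dict}
U(-t)v(t)=i^{d/2}\mathcal F^{-1}\overline{U(-1/t)u(1/t)},\qquad \|v(t)\|_r=t^{-s_c}\|u(1/t)\|_r .
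\end{equation}

\subsection{Function spaces}

We use one of two choices of parameters.
\begin{itemize}
\item[(a)] $\delta=\tilde\delta=\frac{2\alpha_0-2}{\alpha+1}$, $\gamma=0$, $q_0=2/\delta$.
\item[(b)] If $d\ge3$ and $\alpha_0<\frac32$: any $\delta,\tilde\delta>0$ with $\delta+\tilde\delta=2\alpha_0-2$, and $\gamma=\delta$, $q_0=\infty$.
\end{itemize}
In both cases $0<\delta,\tilde\delta<\min(1,\frac d2)$. Define
\[
\frac2q=\frac d2-\frac d\rho=\delta,\qquad \frac2{\tilde q}=\frac d2-\frac d{\tilde\rho}=\tilde\delta,\qquad \frac d2-\frac dk=\gamma,\qquad\frac{pd}{r_0}=\delta+\tilde\delta .
\]
Then $\frac2{q_0}+\frac d{r_0}=\frac dr$. On an interval $I\subset(0,\infty)$, with Lorentz norms in time, let
\[
\cS=L^{q,2}L^\rho,\qquad \cN=L^{\tilde q',2}L^{\tilde\rho'},\qquad E=L^\infty L^2\cap\cS,\qquad W=L^{q_0}L^{r_0}\cap L^\infty L^r,
\]
\[
\|v\|_{E^s}=\big\|N^s\|P_Nv\|_E\big\|_{\ell^2_N},\qquad \|v\|_{Y^s}=\big\|N^sy_N(v)\big\|_{\ell^2_N},
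\]
where $y_N(v)=\|P_Nv\|_\cS+N^{-\gamma}\|P_Nv\|_{L^\infty L^k}$. Bernstein's inequality gives $\|v\|_{Y^s}\lesssim\|v\|_{E^s}$. The weaker norm in case (b) will accommodate the corrector when $s\ge\alpha_0$.

If $\gamma<s_c$ and $v\in L^\infty L^2$, then
\begin{equation}\label{emb}
\|v\|_W\lesssim\|v\|_{Y^{s_c}} .
\end{equation}
This follows from Minkowski's inequality, $\dot B^{s_c-\gamma}_{k,2}\subset L^r$ and, in case (a), $\dot B^{s_c}_{\rho,2}\subset L^{r_0}$.

We have $a\in L^{1/(2-\alpha_0),\infty}$, $\frac1{\tilde q'}=2-\alpha_0+\frac p{q_0}+\frac1q$ and $\frac1{\tilde\rho'}=\frac p{r_0}+\frac1\rho$. So H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{hol}
\|a|v|^pf\|_\cN\lesssim\big\|a\|v\|_{r_0}^p\|f\|_\rho\big\|_{L^{\tilde q',2}}\lesssim\|v\|_W^p\|f\|_\cS .
\end{equation}

Put $\cI_\tau g(t)=-i\int_\tau^tU(t-t')g(t')\,dt'$. The Strichartz estimates of \cite{NO} (see also \cite[Section 2]{KMMV}) state that
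\begin{equation}\label{str}
\|U(t)f\|_E\lesssim\|f\|_2,\qquad\|\cI_\tau g\|_E\lesssim\|g\|_\cN .
\end{equation}
The $\cN$-norm is absolutely continuous. Hence $\tau$ may be any point of the closure $\bar I\subset[0,\infty]$, and $U(-t)\cI_\tau g\in C(\bar I;L^2)$.

\subsection{Two nonlinear estimates}

In this subsection and in Proposition \ref{P:key} we assume
\begin{equation}\label{adm}
\gamma<s<\min\Big(\sigma,\ \alpha_0+\frac\gamma2,\ \frac d2+2\alpha_0-2\Big).
\end{equation}
Let $v\in C(I;L^2)\cap E\cap Y^s$ with $\|v\|_W\le\eta$. Fix $\sigma_1\in(s,\sigma)$ and put
\begin{equation}\label{env}
e_M(v)=\sum_N\min(1,N/M)^{\sigma_1}\|P_Nv\|_\cS,\qquad\text{so that}\qquad\|M^se_M(v)\|_{\ell^2}\lesssim\|v\|_{Y^s}.
\end{equation}
The rescaling
\begin{equation}\label{scale}
v\mapsto M^{-d/r}v(t/M^2,x/M)
\end{equation}
preserves $\phi$, the $W$-norm and \eqref{veq}. We use it to reduce estimates to $M=1$.

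The first lemma is a version of the Besov space chain rule of \cite{GOV}.

\begin{Lem}\label{L:A}
Let $n\ne0$ and $g_M=S_MF_n(v_M)$. For $2\le j\le5$,
\begin{align}
\|v-v_M\|_\cS+M^{-2}\|\nabla^2v_M\|_\cS&\lesssim e_M(v),\label{A1}\\
\|a(F_n(v)-g_M)\|_\cN+M^{-j}\|a\nabla^jg_M\|_\cN&\lesssim|n|^\sigma\eta^pe_M(v).\label{A2}
\end{align}
\end{Lem}

\begin{proof}
Let $M=1$ and fix $t$. Put $\mathsf e=\sum_N\min(1,N)^{\sigma_1}\|P_Nv\|_\rho$. Since $\varphi$ is even, $(1-S_1)P_Nv$ and $\nabla^2S_1P_Nv$ are $O(\min(1,N^2)\|P_Nv\|_\rho)$ in $L^\rho$. This gives \eqref{A1}, and also $\|F_n(v)-F_n(v_1)\|_{\tilde\rho'}\lesssim|n|\|v\|_{r_0}^p\mathsf e$.

Let $f=F_n(v_1)$. The operators $1-S_1$ and $\nabla^jS_1$ annihilate affine functions. Therefore
\[
|f-S_1f|(x)+|\nabla^jS_1f|(x)\lesssim\int_{|y|\le1}|f(x+y)-f(x)-y\cdot\nabla f(x)|\,dy .
\]
Write $h=v_1(x+y)-v_1(x)$. By \eqref{Fn}, the integrand is at most a constant times
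\[
|n|^\sigma(|v_1(x)|+|v_1(x+y)|)^{\alpha-\sigma}|h|^\sigma+|n||v_1(x)|^p|h-y\cdot\nabla v_1(x)| .
\]
Define $b$ by $\frac\sigma b=\frac1\rho+\frac{\sigma-1}{r_0}$. The $L^{\tilde\rho'}_x$-norm of the last expression is bounded by a constant times
\[
|n|^\sigma\|v\|_{r_0}^{\alpha-\sigma}\|\nabla v_1\|_b^\sigma+|n|\|v\|_{r_0}^p\|\nabla^2v_1\|_\rho .
\]
By H\"older's inequality in $x$ and then in $N$,
\[
\|\nabla v_1\|_b\lesssim\sum_N\min(N,N^{-1})\|P_Nv\|_\rho^{1/\sigma}\|v\|_{r_0}^{1-1/\sigma}\lesssim\mathsf e^{1/\sigma}\|v\|_{r_0}^{1-1/\sigma}.
\]
We have shown that
\begin{equation}\label{A3}
\|F_n(v)-g_1\|_{\tilde\rho'}+\|\nabla^jg_1\|_{\tilde\rho'}\lesssim|n|^\sigma\|v\|_{r_0}^p\,\mathsf e,
\end{equation}
using only the relation $\frac1{\tilde\rho'}=\frac p{r_0}+\frac1\rho\le1$ between the exponents. Now \eqref{A2} follows from \eqref{hol}.
\end{proof}

The corrector will be measured by
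\[
Z_M(v)=M^{-2}a\one_{\Gamma_M}|v_M|^\alpha,\qquad\Gamma_M=\{(t,x);\ 4M^2t\ge1,\ |x|\le10Mt\}.
\]

\begin{Lem}\label{L:B}
We have
\begin{equation}\label{B1}
\big\|M^s\big(\|Z_M(v)\|_\cS+M^{-\gamma}\|Z_M(v)\|_{L^\infty L^k}\big)\big\|_{\ell^2}\lesssim\eta^p\|v\|_{Y^s}.
\end{equation}
If $s<\alpha_0$, the same bound holds for $\|M^s\|Z_M(v)\|_{L^\infty L^2}\|_{\ell^2}$. Moreover,
\begin{align}
\|Z_M(v)(t)\|_b&\lesssim\eta^p(M^2t)^{\alpha_0-2}\one_{4M^2t\ge1}\|v(t)\|_b&&(1\le b\le\infty),\label{B2}\\
\big\|M^s\|Z_M(v)(1)\|_2\big\|_{\ell^2}&\lesssim\|v(1)\|_{H^{s'}}^\alpha,&&s'=\frac{s+ps_c}\alpha .\label{B3}
\end{align}
\end{Lem}

\begin{proof}
Let $s_1$ be close to $s$, so that it satisfies the same strict inequalities. Put $\theta=\frac d2+2\alpha_0-2-s_1>0$. We first show that
\begin{equation}\label{B4}
\|P_Nv\|^\alpha_{L^{\alpha q_1}L^{\alpha b}}\lesssim\eta^pN^{s_1}y_N(v)\qquad\text{if}\quad0\le\frac2{q_1}\le\delta,\quad\frac db=\theta-\frac2{q_1}>0 .
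\end{equation}
Interpolating the two parts of $y_N$ gives $\|P_Nv\|_{L^{q_1}L^{k_1}}\lesssim N^{\gamma_1}y_N(v)$, where $0\le\gamma_1\le\gamma$ and $\frac2{q_1}+\frac d{k_1}=\frac d2-\gamma_1$. Interpolating with $L^\infty L^r$ gives $\|P_Nv\|^\alpha_{L^{\alpha q_1}L^{k_2}}\lesssim\eta^pN^{\gamma_1}y_N(v)$, where $k_2\geq2$ and
\[
\frac{\alpha d}{k_2}=\frac{pd}r+\frac d{k_1}=\frac db+s_1-\gamma_1 .
\]
Since $s_1>\gamma_1$, Bernstein's inequality yields \eqref{B4}.

Let $K\ge2$. We use H\"older's inequality on $\{|x|\le10Mt\}$ if $b\ge K$, and Young's inequality otherwise. This gives
\begin{equation}\label{B5}
\|Z_M(f)(t)\|_K\lesssim M^{2-2\alpha_0+\frac db-\frac dK}(M^2t)^{\alpha_0-2+(\frac dK-\frac db)_+}\one_{4M^2t\ge1}\|f(t)\|_{\alpha b}^\alpha .
\end{equation}
Since $s_1<2$ and $s_1<\alpha_0+\frac\delta2$, we can choose $\nu$ with
\[
\max\big(0,\ \delta-\theta,\ 2(s_1-\alpha_0)\big)<\nu<\min(\delta,\ 4-2\alpha_0).
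\]
Take $K=\rho$ and $\frac2{q_1}=\delta-\nu$. The factor in front of $\|f(t)\|^\alpha_{\alpha b}$ in \eqref{B5} becomes
\[
M^{\nu-s_1}(M^2t)^{-\beta}\one_{4M^2t\ge1},\qquad \beta=\min(2-\alpha_0,\ \alpha_0+\nu-s_1)>\frac\nu2 .
\]
Its norm in $L^{2/\nu,2}_t$ is $O(M^{-s_1})$. Next take $K=k$ and $q_1=\infty$. The factor has the same form with $\gamma$ in place of $\nu$, and it is $O(M^{\gamma-s_1})$ because $s_1<\alpha_0+\gamma$. Hence
\[
Q_M(P_Nv)\lesssim\eta^p(N/M)^{s_1}y_N(v),\qquad Q_M(f):=\|Z_M(f)\|_\cS+M^{-\gamma}\|Z_M(f)\|_{L^\infty L^k}.
\]
The functional $Q_M^{1/\alpha}$ is equivalent to a seminorm. Using $s_1=s\pm\epsilon$ for a small $\epsilon>0$, we obtain
\[
\big(M^sQ_M(v)\big)^{1/\alpha}\lesssim\eta^{p/\alpha}\sum_N\min\Big(\frac NM,\frac MN\Big)^{\epsilon/\alpha}\big(N^sy_N(v)\big)^{1/\alpha}.
\]
Young's inequality in $\ell^{2\alpha}$ proves \eqref{B1}. If $s<\alpha_0$, the same argument works with $K=2$ and $q_1=\infty$.

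Estimate \eqref{B2} follows from $\|v_M\|_\infty^p\lesssim M^{2\alpha_0-2}\eta^p$. For \eqref{B3}, note that $Z_M(v)(1)=0$ if $M<\frac12$. For the other $M$, the embedding $H^{\alpha_0/\alpha}\subset L^{2\alpha}$ and the identity $\alpha_0-\alpha s'=2\alpha_0-2-s$ give
\[
M^s\|Z_M(v)(1)\|_2\lesssim M^{\max(s-2,\,2\alpha_0-4)}\|v(1)\|_{H^{s'}}^\alpha .
\]
The exponent of $M$ is negative.
\end{proof}

\section{Proof of the main theorem}\label{S3}

\subsection{Formulation}

Theorem \ref{T1} will follow from the next estimate for the Duhamel term. In the application, $\tilde v$ is the Picard iterate preceding $v$.

\begin{Prop}\label{P:key}
Suppose (H1), (H2) and \eqref{adm}. Let either $I=(0,\infty)$ and $\tau\in\{1,\infty\}$, or $I=(T,1]$ with $0\le T<1$ and $\tau=1$. Let $v,\tilde v\in C(I;L^2)\cap E\cap Y^s$ satisfy
\begin{equation}\label{hyp}
\|v\|_W,\ \|\tilde v\|_W\le\eta\le1,\qquad|Lv|\le\Big(\sum_n|\lambda_n|\Big)a|\tilde v|^\alpha .
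\end{equation}
Put $\Lambda_s=\|v(1)\|_{H^{s'}}^\alpha$ if $\tau=1$, and $\Lambda_s=0$ if $\tau=\infty$. Then $\cI_\tau G(v)=w+z$, where
\begin{equation}\label{key}
\|w\|_{E^s}+\|z\|_{Y^s}\lesssim\Lambda_s+\eta^p\big(\|v\|_{Y^s}+\|\tilde v\|_{Y^s}\big).
\end{equation}
If $s<\alpha_0$, then $\|z\|_{E^s}$ obeys the same bound. Moreover, $\|z(t)\|_b\lesssim\eta^p\|v(t)\|_b$ for $2\le b\le r$. If $I=(0,\infty)$, then $\|P_Nz(t)\|_2\to0$ as $t\to\infty$ for every $N$.
\end{Prop}

\subsection{Construction of the corrector}

Let $v,\tilde v$ be as in Proposition \ref{P:key}, and fix $n\ne0,1$. Put
\[
m=n-1,\qquad\ell=\frac t{|m|},\qquad\mu=\Big(\frac{|x|^2}{\ell^2}+\frac1\ell\Big)^{1/2}.
\]
Since $m\ne0,-1$, we have $\frac12\le\frac{m+1}m\le2$. So the function $D$ in \eqref{conj} satisfies $|D|\sim\mu^2$ uniformly in $n$. This is where (H2) enters.

Take a smooth $\chi$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $\chi_{\le M}=\chi(\mu/M)$ and $\chi_M=\chi_{\le M}-\chi_{\le M/2}$. For a norm $V$, write $\|f\|_{V,M}=\|f\|_V+M^{-2}\|\nabla^2f\|_V$. Finally, set
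\[
\omega_M=\eta^p\big(e_M(v)+e_M(\tilde v)\big)+\|Z_M(v)\|_\cS+\|Z_M(\tilde v)\|_\cS .
\]

\begin{Lem}\label{L:C}
Let $g_M=S_MF_n(v_M)$. There are functions $z_{n,M}$ and $\cR_{n,M}$, supported in $\{M/2\le\mu\le2M\}$, such that
\[
\chi_Me^{-im\phi}ag_M=Lz_{n,M}+\cR_{n,M}
\]
and
\begin{gather}
\|z_{n,M}(t)\|_{L^b,M}\lesssim\|Z_M(v)(t)\|_b\quad(1\le b\le\infty),\qquad\|\cR_{n,M}\|_{\cN,M}\lesssim|n|^\sigma\omega_M,\label{C2}\\
\big|z_{n,M}+\chi_MD^{-1}e^{-im\phi}ag_M\big|\lesssim M^{-2}a\Big(\frac{|g_M|}{M^2\ell}+\frac{|\nabla g_M|}M\Big).\label{C3}
\end{gather}
\end{Lem}

\begin{proof}
The argument works on any time interval. The rescaling \eqref{scale} preserves \eqref{hyp} and turns $\mu/M$ into $\mu$, so we may take $M=1$. Write $g=g_1$. The support of $\chi_1$ lies in
\[
\Omega=\{\ell\ge\tfrac14,\ |x|\le2\ell\},
\]
and the $2$-neighbourhood of $\Omega$ in the $x$ variable lies in $\Gamma_1$. By \eqref{hyp} and \eqref{hol}, the bounded function $v_1$ belongs to $W^{1,1}_{\rm loc}(I;L^2)$. This justifies the time derivatives below.

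\emph{Step 1: definition.} Let $O_j$ denote any smooth coefficient $c$ supported in $\operatorname{supp}\chi_1$ such that $|\partial_t^{j_1}\nabla^{j_2}c|\lesssim_{j_1,j_2}\ell^{-j-j_1-j_2}$, uniformly in $n$. The functions $\chi_1$, $D^{-1}$ and $mx/t$ are smooth functions of $(x/\ell,1/\ell)$ with uniformly bounded derivatives on this support. Also $1/t\le1/\ell\le4$ there. Hence, for $c=O_j$,
\begin{equation}\label{Bc}
B(acf)=a\big(O_{j+1}f+O_j\cdot\nabla f+cLf\big).
\end{equation}
Put $h_0=-a\chi_1D^{-1}g$. By \eqref{Bc},
\[
Bh_0=a(c_1g+c_0\cdot\nabla g)-a\chi_1D^{-1}Lg,\qquad c_j=O_j .
\]
Define
\[
h_1=aD^{-1}(c_1g+c_0\cdot\nabla g),\qquad z_{n,1}=e^{-im\phi}(h_0+h_1).
\]
Then \eqref{C3} holds. By \eqref{conj}, the required identity holds with $\cR_{n,1}=e^{-im\phi}(a\chi_1D^{-1}Lg-Bh_1)$.

The spatial derivatives of $e^{-im\phi}$ are bounded on $\Omega$, and $|\nabla^jg|\lesssim_j\one_{|x|\le1}*|v_1|^\alpha$. This proves the bound for $z_{n,1}$ in \eqref{C2}. Applying \eqref{Bc} to $h_1$, we also get
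\begin{equation}\label{Rpt}
|\cR_{n,1}|+|\nabla^2\cR_{n,1}|\lesssim a\one_\Omega\Big(\frac{|g|}{\ell^2}+\frac{|\nabla g|}\ell+\sum_{j=2}^5|\nabla^jg|+\sum_{j=0}^3|\nabla^j\partial_tg|\Big).
\end{equation}

\emph{Step 2: the first three terms of \eqref{Rpt}.} The third term is handled by \eqref{A2}. For the first, define $\frac1{k_t}=1-\frac{\delta+\tilde\delta}2$ and $\frac d{k_x}=\delta+\tilde\delta$. Then
\[
\|\ell^{-2}\one_\Omega\|_{L^{k_t}L^{k_x}}^{k_t}\lesssim\int_{\ell\ge1/4}\ell^{-2}\,dt=4|m| .
\]
By H\"older's inequality,
\[
\|a\one_\Omega\ell^{-2}g\|_\cN\lesssim|m|\,\|a\one_\Omega g\|_\cS\lesssim|n|\,\|Z_1(v)\|_\cS .
\]
The second term reduces to the first and third. Indeed, on the ball $\{|x|\le2\ell\}$ one has the scale-invariant inequality $\ell^{-1}\|\nabla g\|_{\tilde\rho'}\lesssim\ell^{-2}\|g\|_{\tilde\rho'}+\|\nabla^2g\|_{\tilde\rho'}$.

\emph{Step 3: the time derivative.} We have $|\nabla^j\partial_tg|\lesssim|n|\one_{|x|\le1}*(|v_1|^p|\partial_tv_1|)$, and by \eqref{hyp}
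\[
|\partial_tv_1|\lesssim|\Delta v_1|+aS_1|\tilde v_1|^\alpha+aS_1|\tilde v-\tilde v_1|^\alpha .
\]
By \eqref{hol} and \eqref{A1}, the first two terms contribute $O(|n|\eta^p(e_1(v)+\|Z_1(\tilde v)\|_\cS))$ to the $\cN$-norm of \eqref{Rpt}. For the last term we use $a\|v_1\|_\infty^p\lesssim1$ for $t\ge\frac14$. Its contribution is at most a constant times
\[
|n|\,\big\|a|\tilde v-\tilde v_1|^\alpha\big\|_\cN\lesssim|n|\eta^pe_1(\tilde v).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{P:key}}

We use repeatedly that $\|P_Nf\|_b\lesssim\min(1,M/N)^2\|f\|_{L^b,M}$.

For $n=1$, estimate \eqref{A2} with $M=N$ gives $\|P_N(aF_1(v))\|_\cN\lesssim\eta^pe_N(v)\le\omega_N$.

For $n\ne0,1$, put $T_M=\chi_{\le M}e^{-im\phi}ag_M$. By \eqref{A2} and dominated convergence, $T_M\to e^{-im\phi}aF_n(v)$ in $\cN$ as $M\to\infty$. Since $T_M$ vanishes for $4M^2t<1$, \eqref{hol} shows that $T_M\to0$ in $\cN$ as $M\to0$. By Lemma \ref{L:C},
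\[
T_M-T_{M/2}=Lz_{n,M}+\cR'_{n,M},\qquad\cR'_{n,M}=\cR_{n,M}+\chi_{\le M/2}e^{-im\phi}a(g_M-g_{M/2}).
\]
We have $|\nabla^j(\chi_{\le M/2}e^{-im\phi})|\lesssim M^j$ for $j\le2$. The function $g_M-g_{M/2}$ and its second derivatives are controlled by \eqref{A2}, and its first derivatives by interpolation. Hence $\|\cR'_{n,M}\|_{\cN,M}\lesssim|n|^\sigma\omega_M$. Summing the telescoping series, we obtain
\[
\cI_\tau\big(e^{-im\phi}aF_n(v)\big)=\sum_M\Big(z_{n,M}(t)-U(t-\tau)z_{n,M}(\tau)+\cI_\tau\cR'_{n,M}\Big).
\]
If $\tau=\infty$, the middle term is absent, because $\|z_{n,M}(t)\|_2\to0$ as $t\to\infty$ by \eqref{C2} and \eqref{B2}.

Define
\begin{equation}\label{zdef}
z=\sum_{n\ne0,1}\overline{\lambda_n}\sum_Mz_{n,M},\qquad w=\cI_\tau G(v)-z .
\end{equation}
By \eqref{C2} and \eqref{B2}, the series converges absolutely in $L^b$ for $2\le b\le r$, and $\|z(t)\|_b\lesssim\eta^p\|v(t)\|_b$. The same estimates give $\|P_Nz(t)\|_2\lesssim(N^2t)^{\alpha_0-2}\|v(t)\|_2$, which tends to zero as $t\to\infty$.

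By \eqref{str}, \eqref{C2} and (H1),
\begin{align*}
\|P_Nw\|_E&\lesssim\sum_M\min(1,M/N)^2\big(\omega_M+\one_{\tau=1}\|Z_M(v)(1)\|_2\big),\\
y_N(z)&\lesssim\sum_M\min(1,M/N)^2\big(\|Z_M(v)\|_\cS+N^{-\gamma}\|Z_M(v)\|_{L^\infty L^k}\big).
\end{align*}
Since $\gamma<s<2$, Young's inequality in $\ell^2$, \eqref{env} and Lemma \ref{L:B} give \eqref{key}. If $s<\alpha_0$, the $L^\infty L^2$ bound of Lemma \ref{L:B} gives the estimate for $\|z\|_{E^s}$ in the same way.\qed

\subsection{Global existence and scattering}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: parameters.} If $s_c<\alpha_0$, we use choice (a). Increasing $s$ if necessary, we may assume $s\ge s_c$.

If $s_c\ge\alpha_0$, then $d\ge3$, because $s_c<\frac d2$. Also $\alpha_0\le s_c<\alpha$, so $2-\alpha_0=ps_c>(\alpha_0-1)\alpha_0$, that is, $\alpha_0<\sqrt2$. We use choice (b) with
\[
2(s_c-\alpha_0)<\delta<2\alpha_0-2,
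\]
which is possible by \eqref{range}. In this case we may assume $1<s<\alpha_0$.

In both cases $s<\alpha_0$, and both $s$ and $s_c$ satisfy \eqref{adm}.

The map $u\mapsto\overline{u(-t)}$ replaces $\lambda_n$ by $\overline{\lambda_n}$ and $t_0$ by $-t_0$. The quantity $\ep$ is invariant under scaling. So we may assume $t_0\in\{0,1\}$. Put $\tau=1/t_0$, $I=(0,\infty)$ and $f=i^{d/2}\mathcal F^{-1}\overline{U(-t_0)u_0}$. Then $f\in H^s$ and $\|f\|_{\dot H^{s_c}}\le\ep$. If $\tau=1$, then also $\|f\|_{H^{s_c}}\lesssim\ep$.

\emph{Step 2: iteration.} Define
\[
v^{(-1)}=0,\qquad v^{(j+1)}=U(t)f+\cI_\tau G(v^{(j)}).
\]
If $\tau=1$, then $v^{(j)}(1)=U(1)f$ for $j\ge0$. So in all cases $\Lambda_{s_c}\lesssim\ep^\alpha$ and, by interpolation, $\Lambda_s\lesssim\ep^p\|f\|_{H^s}$.

We claim that, for a fixed large $C_1$ and small $\ep_0$,
\begin{equation}\label{ind}
\|v^{(j)}\|_E\le C_1\|f\|_2,\qquad\|v^{(j)}\|_{Y^{s_c}}\le C_1\ep,\qquad\|v^{(j)}\|_{Y^s}\le C_1\|f\|_{H^s}.
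\end{equation}
By \eqref{str} we can fix $C_1$ so that $v^{(0)}=U(t)f$ satisfies these bounds with $C_1/2$. Suppose they hold up to $j$. By \eqref{emb}, the pair $(v,\tilde v)=(v^{(j)},v^{(j-1)})$ satisfies \eqref{hyp} with $\eta\lesssim\ep$. We apply \eqref{hol} and \eqref{str}, and Proposition \ref{P:key} at the levels $s_c$ and $s$. The three norms of $\cI_\tau G(v^{(j)})$ are then $O(\ep^p)$ times the right-hand sides of \eqref{ind}. This proves the claim.

By \eqref{Fn}, \eqref{hol} and \eqref{str},
\[
\|v^{(j+1)}-v^{(j)}\|_E\lesssim\ep^p\|v^{(j)}-v^{(j-1)}\|_E .
\]
So $v^{(j)}$ converges in $E$ to a solution of $v=U(t)f+\cI_\tau G(v)$. Each $y_N$ is continuous on $E$, so $v$ satisfies \eqref{ind} by Fatou's lemma. In particular $\|v\|_W\lesssim\ep$.

\emph{Step 3: scattering.} We apply Proposition \ref{P:key} with $\tilde v=v$. Since $s<\alpha_0$, it gives, together with \eqref{hol} and \eqref{str},
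\begin{equation}\label{close}
\|v-U(t)f\|_E\lesssim\ep^p\|f\|_2,\qquad\|v-U(t)f\|_{E^s}\lesssim\ep^p\|f\|_{H^s}.
\end{equation}
We know that $U(-t)v\in C([0,\infty];L^2)$. The $E^s$ bound makes the high-frequency tails small in $H^s$ uniformly in $t$. Hence $U(-t)v\in C([0,\infty];H^s)$.

Transforming back by \eqref{dict}, we obtain a function $u$ with $U(-t)u\in C([0,\infty];H^{0,s})$, $u(t_0)=u_0$ and $\|u(t)\|_r\lesssim\ep t^{-s_c}$. Estimate \eqref{str} holds for every non-endpoint admissible pair $(q,\rho)$, so $u\in L^{2(\alpha+1)/\alpha_0}L^{\alpha+1}$. The Duhamel formula holds on compact subintervals of $(0,\infty)$, and by continuity up to $t=0$. Thus $u$ is the solution on $[0,\infty)$ in the sense of Definition \ref{D:sol}.

\emph{Step 4: negative times.} At the level $s_c$, Proposition \ref{P:key} gives $\|w\|_{E^{s_c}}\lesssim\ep$ and $\|P_Nz(t)\|_2\to0$. So $\lim_{t\to\infty}U(-t)v(t)$ has $\dot H^{s_c}$-norm $O(\ep)$. By \eqref{dict}, this means $\||x|^{s_c}u(0)\|_2\lesssim\ep$. We also have $u(0)\in H^{0,s}$. After decreasing $\ep_0$, we can apply Steps 2 and 3 with $t_0=0$ to the time-reversed equation. This extends $u$ to $(-\infty,0]$ with the same properties.
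\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Under \eqref{range1} we have $s_c\le1<\min(\sigma,s^*,2\alpha_0-1)$, so Theorem \ref{T1} applies with $s=1$. For data in $H^{1,1}$ we use two values of $t_0$, as in \cite{KMM}. The choices $t_0=0$ and $t_0=1$ show that $xU(-t)u(t)$ and $(x+i\nabla)U(-t)u(t)$ converge in $L^2$, in the original time variable.
\end{proof}

\section{Proof of optimality}\label{S4}

\subsection{Proof of Theorem \ref{T2}}

By \eqref{dict}, $v(t)\to v_+:=i^{d/2}\overline{\widehat{u_+}}$ in $H^s$ as $t\to0$.

We prove (i) and (ii) together, by contradiction. For (i) take $n=0$, $s=1$ and $h=T$. For (ii) take $n\neq1$ with $\lambda_n\ne0$, $s=\alpha_0$ and $h=T^2$. Let $m=n-1$, $\psi\in C_c^\infty(\R^d\setminus\{0\})$, and let $\chi_0\in C_c^\infty(0,1)$ be nonnegative and nonzero. We test \eqref{veq} against
\[
\Theta=\chi_0\Big(\frac{t-T}h\Big)\psi(x)e^{-im\phi}
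\]
and let $T\to0$. Since $s\ge1$, $v(t)\to v_+$ in $L^\alpha_{\rm loc}$. By the Riemann--Lebesgue lemma,
\[
\int(G(v),\Theta)\,dt=c_T\big(\overline{\lambda_n}(F_n(v_+),\psi)+o(1)\big),\qquad c_T\sim hT^{\alpha_0-2}\ge T^s .
\]
By \eqref{conj}, $L\Theta=h^{-1}e^{-im\phi}\psi_{T,t}$, where $\psi_{T,t}$ is bounded in $C_c^\infty(\R^d\setminus\{0\})$. In case (i) this uses $m(m+1)=0$. Since $m\ne0$, non-stationary phase gives $\|P_{\le c/T}(e^{-im\phi}\psi_{T,t})\|_2=O(T^2)$ for a small $c>0$. Hence
\[
\Big|\int(v,L\Theta)\,dt\Big|\lesssim\sup_{T\le t\le2T}\|P_{>c/T}v(t)\|_2+T^2=o(T^s).
\]
The two integrals are equal. So $\overline{\lambda_n}F_n(v_+)=0$, a contradiction.

For (iii), by (ii) it suffices to exclude $s=2\alpha_0-\frac32\in(\frac12,\frac32)$. Put $v^\lambda(t,x)=\lambda^{2-2\alpha_0}v(\lambda^2t,\lambda x)$ and let $\lambda\to0$. For $\psi\in C_c^\infty(\R)$, the family $\lambda^{1-2\alpha_0}\psi''(\cdot/\lambda)$ is bounded in $\dot H^{-s}$ and tends weakly to zero there. Therefore $\partial_x^2v^\lambda\to0$ in $\mathcal D'((0,\infty)\times\R)$. On the other hand $v(t)\to v_+$ uniformly, so
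\[
Lv^\lambda\to a\sum_n\overline{\lambda_n}e^{-i(n-1)\phi}F_n(v_+(0))
\]
locally uniformly. The limit is bounded in $x$ and annihilated by $\partial_x^2$, so it is independent of $x$. Since $v_+(0)\ne0$, this forces $\lambda_n=0$ for all $n\ne1$, a contradiction.\qed

\subsection{Proof of Theorem \ref{T3}}

We test the equation against a function which, in the original variables, is a bump at scale $R$. This idea is used in \cite{MS} for a dominant term $F_0$. Here there is no sign condition, and we must isolate a second-order term.

The hypotheses imply
\[
2\alpha_0-1<s_c,\qquad2\alpha_0-1\le\alpha\le2,\qquad\alpha_0\le\tfrac54,\qquad r\ge5 .
\]
Fix $\nu\in(0,1)$, and then $s$ and $\delta$, such that
\begin{equation}\label{par}
(1-\nu)s_c>2\alpha_0-1,\qquad0<2\alpha_0-1-s<\nu(\alpha_0-1),\qquad2(s-\alpha_0)<\delta<2\alpha_0-2 .
\end{equation}
We use choice (b). Then $s>\alpha_0$, \eqref{adm} holds, and $s+\delta<4\alpha_0-3\le2$.

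Suppose that $u$ is forward global and $\limsup_{t\to\infty}t^{s_c}\|u(t)\|_r<\eta_0$. Take $t_0=0$. After rescaling, $\|v(t)\|_r\le\eta_0$ for $0<t\le1$.

\emph{Step 1: regularity.} The $H^2$ regularity of $u$ persists \cite{K87,Ca}. So does the weight $\J x^2$. To see this, apply Strichartz estimates on short intervals to $\varpi u$, where $\varpi=\J x^2/(1+\epsilon|x|^2)$, use $\|[\Delta,\varpi]u\|_2\lesssim\|\varpi u\|_2+\|u\|_{H^2}$, and let $\epsilon\to0$. Hence $v$ is bounded in $H^2$ on $(T,1]$ for every $T>0$. By Bernstein's inequality, $v\in E\cap Y^s$ there.

If $\eta_0$ is small, then \eqref{hol}, \eqref{str} and Proposition \ref{P:key} with $\tilde v=v$ bound these norms uniformly in $T$. The required smallness does not depend on $u_0$. Thus $v\in E\cap Y^s$ on $(0,1]$, and $v(t)$ has a limit $v_+$ in $L^2$ as $t\to0$, with
\[
\|v_+-U(-1)v(1)\|_2\le\tfrac12\|v(1)\|_2 .
\]
In particular $v_+\ne0$. We apply Proposition \ref{P:key} on $(0,1]$ and absorb the free solution into $w$. This gives
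\[
v=w+z,\qquad w\in L^\infty((0,1];H^s\cap L^r),
\]
with $z$ as in \eqref{zdef}.

\emph{Step 2: negligible terms.} Take a nonnegative, nonzero $\psi\in C_c^\infty(\{1<|x|<2\})$. For large dyadic $R$ put
\[
\Theta_R=(Rt)^{-d/2}e^{i\phi}\psi\Big(\frac x{Rt}\Big),\qquad t_R=R^{\nu-2}.
\]
By \eqref{conj}, $L\Theta_R$ equals $\frac12(Rt)^{-2}$ times the same function with $\Delta\psi$ in place of $\psi$. Also
\begin{equation}\label{id}
\int_{t_R}^1(G(v),\Theta_R)\,dt=i\big[(v,\Theta_R)\big]_{t_R}^1+\int_{t_R}^1(v,L\Theta_R)\,dt .
\end{equation}
The Fourier transform of $e^{i(n-1)\phi}\Theta_R$ is a constant times
\[
(Rt)^{d/2}\int e^{iR^2t(n|y|^2/2-y\cdot\xi/R)}\psi(y)\,dy .
\]
For $n\ne0$, $|\xi|\le R/2$ and $t_R\le t\le1$, the phase is non-stationary and $R^2t\ge R^\nu$. So this quantity decays faster than any power of $R$, uniformly in $n$. Therefore, for $1\le b\le\infty$,
\begin{equation}\label{osc}
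|(f,e^{i(n-1)\phi}\Theta_R)|\lesssim(Rt)^{\frac d2-\frac db}\|P_{>R/4}f\|_b+R^{-10}\|f\|_{\min(b,2)}\qquad(n\neq0).
\end{equation}
The same holds with $\Delta\psi$ in place of $\psi$.

By \eqref{osc}, the boundary term in \eqref{id} at $t=1$ is $O(R^{-2})$. The one at $t_R$ is bounded by
\[
\|v(t_R)\|_r\|\Theta_R(t_R)\|_{r'}\lesssim(Rt_R)^{s_c}=R^{-(1-\nu)s_c}.
\]
By \eqref{osc} with $b=\rho$,
\[
\int_{t_R}^1|(v,L\Theta_R)|\,dt\lesssim R^{-s}\|(Rt)^{\delta-2}\|_{L^{q'}(t_R,1)}+R^{-10}\lesssim R^{-s-\nu(1-\delta/2)} .
\]
Next let $\frac1b=\frac12+\frac pr$. We use the rescaled form of \eqref{A3} with $(2,r,b)$ in place of $(\rho,r_0,\tilde\rho')$. It gives $\|P_{>R/4}F_n(w)\|_b\lesssim|n|^\sigma R^{-s}$, while $\|F_n(w)\|_b\lesssim1$. By \eqref{osc}, (H1) and (H2),
\[
\int_{t_R}^1|(G(w),\Theta_R)|\,dt\lesssim R^{-s}\int_{t_R}^1t^{\alpha_0-2}(Rt)^{2-2\alpha_0}\,dt+R^{-10}\lesssim R^{-s-\nu(\alpha_0-1)} .
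\]
By \eqref{par} and $1-\frac\delta2>\alpha_0-1$, all these terms are $o(R^{1-2\alpha_0})$. Substituting $t=y/R$ in \eqref{id}, we conclude that
\begin{equation}\label{zero}
\lim_{R\to\infty}\int_{R^{\nu-1}}^RK_R(y)\,dy=0,
\end{equation}
where
\[
K_R(y)=y^{2\alpha_0-2-\frac d2}\int t^{2-2\alpha_0}e^{-i\phi}\big(G(v)-G(w)\big)\psi\Big(\frac xy\Big)dx\ \bigg|_{t=y/R}.
\]

\emph{Step 3: domination.} On $A_y=\{y<|x|<2y\}$ we have $\mu\ge|x|/t\ge R$. So only $M\ge R/2$ contribute to \eqref{zdef}. By \eqref{C2}, uniformly in $n$,
\begin{equation}\label{zb}
\Big\|\sum_Mz_{n,M}(t)\Big\|_{L^{b/\alpha}(A_y)}\lesssim R^{-2}a\|v(t)\|_b^\alpha\lesssim y^{-2}t^{\alpha_0}\qquad(2\le b\le r).
\end{equation}
Let $b_0=\max(2,2\alpha-1)<r$. Since $|G(v)-G(w)|\lesssim a(|v|+|w|)^p|z|$, H\"older's inequality gives
\[
|K_R(y)|\lesssim y^{2\alpha_0-4+\frac d2-\frac{d(2\alpha-1)}b}\qquad(b_0\le b\le r).
\]
For $b=r$ the exponent equals $s_c-2\alpha_0>-1$. For $b=b_0$ it is at most $-3$. Thus $K_R$ has an integrable majorant on $(0,\infty)$ which is independent of $R$.

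\emph{Step 4: the limit.} Fix $y$ and let $R\to\infty$, so that $t\to0$ and $v(t)\to v_+$ in $L^{b_0}$. For fixed $n$, only boundedly many $M\sim|m|R$ contribute on $A_y$. For these $M$ we have $M^2\ell\to\infty$, and
\[
g_M\to F_n(v_+),\qquad M^{-1}\nabla g_M\to0\qquad\text{in }L^{b_0/\alpha}.
\]
Moreover, $t^2D\to\frac12n(n-1)|x|^2$ and $\sum_M\chi_M=1$. We apply \eqref{C3}, and sum over $n$ with the help of \eqref{zb}. This gives
\[
t^{-\alpha_0}e^{i\phi}\bar z+\frac2{|x|^2}H(e^{i\phi}\overline{v_+})\to0\quad\text{in }L^{b_0/\alpha}(A_y),\qquad H:=\sum_{j\ne0,1}\frac{\lambda_j}{j(j-1)}F_j .
\]
Since $z$ is bounded in $L^r$, \eqref{zb} also shows that $z\to0$ in $L^{b_0}(A_y)$. By \eqref{Fn} with $\sigma=\alpha$, $dF$ is H\"older continuous of order $p$. So \eqref{veq} and the fundamental theorem of calculus yield
\[
t^{2-2\alpha_0}e^{-i\phi}\big(G(v)-G(w)\big)+\frac2{|x|^2}\overline{Q(e^{i\phi}\overline{v_+})}\to0\quad\text{in }L^1(A_y),\qquad Q(\zeta):=dF(\zeta)[H(\zeta)].
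\]
The function $Q$ is homogeneous of degree $2\alpha-1$, and its Fourier series on the unit circle converges absolutely. We have
\[
dF_n(e^{i\theta})[h]=\frac{\alpha+n}2e^{i(n-1)\theta}h+\frac{\alpha-n}2e^{i(n+1)\theta}\bar h .
\]
Hence the mean of $Q$ on the unit circle is the number $\kappa(F)$ in \eqref{kappa}. The Riemann--Lebesgue lemma removes the other modes, and
\[
\lim_{R\to\infty}K_R(y)=-2\,\overline{\kappa(F)}\;y^{2\alpha_0-2-\frac d2}\int\frac{|v_+(x)|^{2\alpha-1}}{|x|^2}\,\psi\Big(\frac xy\Big)dx .
\]
Since $\kappa(F)\neq0$ and $v_+\ne0$, the integral of this limit over $y\in(0,\infty)$ is nonzero. By Step 3 and dominated convergence, this contradicts \eqref{zero}.\qed

\end{document}
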